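# Siegel renormalization fixed points: hyperbolicity from Runge's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yampolsky's theorem on fixed points of cylinder renormalization with golden Siegel disks. It does not use the Inou–Shishikura theory, and it gives hyperbolicity for every golden rotation number.

## 1. Introduction

Universality for unimodal maps and for critical circle maps is explained by the hyperbolicity of a renormalization operator [L, Y1]. This note deals with a third classical case, that of Siegel disks with a *golden* rotation number
$$\theta_N=\cfrac1{N+\cfrac1{N+\cdots}},\qquad N\in\mathbb N .$$
For $N=1$, a renormalization fixed point was found with computer assistance by Stirnemann [St]. McMullen [McM] proved that golden quadratic Siegel disks are self-similar about the critical point.

Yampolsky [Y2] turned McMullen's limit into a fixed point of the cylinder renormalization $\mathcal R_{\rm cyl}$. He obtained hyperbolicity for large $N$ from the invariant class of Inou and Shishikura [IS]; see also Chéritat [Ch]. Gaidashev and Yampolsky [GY] treated $N=1$ by computer. Dudko, Lyubich and Selinger [DLS] proved hyperbolicity of the related pacman renormalization for all periodic combinatorics, using transcendental dynamics on the unstable manifold.

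We prove the main theorem of [Y2], with the restriction on $N$ in (VI) removed. As there, $\mathbf C_V$ is the Banach space of bounded analytic functions $h$ on a topological disk $V\ni0,1$ with $h(0)=0$ and $h'(1)=0$.

**Theorem 1.1.** *For every $N$ there are a topological disk $U(N)$ and a map $\hat f_N\in\mathbf C_{U(N)}$, with a Siegel disk $\Delta\Subset U(N)$ of rotation number $\theta_N$, such that:*

- **(I)** *$\partial\Delta$ is a quasicircle through the critical point $1$;*
- **(II)** *$\mathcal R_{\rm cyl}\hat f_N=\hat f_N$;*
- **(III)** *$e^{2\pi i\theta_N}z+z^2$ is infinitely cylinder renormalizable, and its renormalizations converge to $\hat f_N$ uniformly, at a geometric rate;*
- **(IV)** *$\mathcal R_{\rm cyl}$ is a compact analytic operator from a neighborhood of $\hat f_N$ to $\mathbf C_{U(N)}$; its differential at $\hat f_N$ is compact and has an eigenvalue of modulus greater than one;*
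- **(V)** *a fixed disk about $0$ lies in $U(N)$ for all large $N$;*
- **(VI)** *that eigenvalue is simple, and the rest of the spectrum is compactly contained in the unit disk.*

The idea for (VI) is as follows. A polynomial perturbation of the quadratic map which keeps the multiplier is quadratic-like, so renormalization contracts it. Every infinitesimal perturbation of a renormalization comes from a perturbation of the quadratic map defined near its closed Siegel disk. By Runge's theorem, polynomials are dense among the latter, and this leaves no room for a second non-contracting direction. Claim (V) comes from a length–area argument.

**Remark 1.1.** We quote two results on Siegel disks, Theorems 2.1 and 2.2. Both concern the quadratic polynomial alone. The crescents and the computation of the unstable eigenvalue follow [Y1, Y2], and Lemma 2.5 is the usual construction of perturbed Fatou coordinates [Sh]. Density of the image of the differential is a known tool for unimodal and multimodal maps [ALM, Sm], and Lemma 3.5 can be viewed as a linear version of the antirenormalization of [DLS]. Extremal width along Siegel boundaries is the basic tool of the much deeper bounds in [DL].

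## 2. Preliminary considerations

**Some notations.** Fix $N$ and write $\theta=\theta_N$, $e(\zeta)=e^{2\pi i\zeta}$. The upper half-plane is $\mathbb H$, and $D_r(z)$ is a Euclidean disk. The convergents of $\theta$ satisfy $q_n\theta-p_n=(-1)^n\theta^{n+1}$. Put $\mathbf T_V=\{v\in\mathbf C_V:v'(0)=0\}$. The maps with $h'(0)=e(\theta)$ form an affine hyperplane parallel to $\mathbf T_V$, called *the slice*. The Siegel disk of $h$ is $\Delta_h$. We normalize the quadratic polynomial as
$$P(z)=e(\theta)z(1-z/2).$$

**Siegel quadratics.** The Douady–Ghys surgery [D], performed with Yoccoz's extension [PZ, Theorem 6.5], gives the following.

**Theorem 2.1.** *Let $b(z)=e(\tau)z^2(z-3)/(1-3z)$ have rotation number $\theta$ on the unit circle. Its conjugacy to the rotation extends to a quasiconformal homeomorphism $Y$ of $\mathbb D$, fixing $0$ and $1$. Near the circle, $Y$ has dilatation at most $K_0=C(1+\log^2N)$, with $C$ absolute.*

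*The map equal to $b$ outside $\mathbb D$ and to $Y^{-1}(e(\theta)Y)$ inside is conjugate to $P$ by a quasiconformal map $\psi$. The complex dilatation of $\psi$ is the pull-back of that of $Y$ on the preimages of $\mathbb D$, and is zero elsewhere.*

The constant $C$ depends only on the real *a priori* bounds, which are universal at deep levels. The size of $K_0$ matters only for (V), where any bound $N^{o(1)}$ suffices.

Extend $Y$ by reflection and set $\phi=\psi\circ Y^{-1}\circ e$. Then $\phi(0)=1$, the map $\phi:\mathbb H\to\Delta_P\setminus\{0\}$ is a holomorphic covering, and $P\phi(\zeta)=\phi(\zeta+\theta)$ on $\overline{\mathbb H}$.

**Theorem 2.2** (McMullen [McM]).

(a) *There are $0<|\Lambda|<1$ and $a>0$ such that, as $x\to0$ in $\mathbb R$,*
$$\phi(\theta^2x)-1=\Lambda(\phi(x)-1)+O(|\phi(x)-1|^{1+a}).$$

(b) *Let $\mathcal K_\delta$ be the set of points whose orbits stay within distance $\delta>0$ of $\Delta_P$. Then $\operatorname{area}(D_r(1)\setminus\mathcal K_\delta)=O(r^{2+a})$ for some $a>0$.*

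**The scaling limit.** Let $A_k$ and $B_k$ be the iterates $P^{q_{2k-1}}$ and $P^{q_{2k}}$ in the coordinate $\Lambda^{-k}(z-1)$. Let $\phi_k(\zeta)=\Lambda^{-k}(\phi(\theta^{2k}\zeta)-1)$. On $\overline{\mathbb H}$,
$$A_k\phi_k(\zeta)=\phi_k(\zeta-1),\qquad B_k\phi_k(\zeta)=\phi_k(\zeta+\theta).$$
The critical values of $P^q$ are the distinct points $\phi(j\theta)$, $1\le j\le q$. In the parameter of $\phi_k$, the closest return property gives:

- the critical values of each of $A_k$, $B_k$ are at least $1$ apart;
- $A_k$ has none in $J=(-1,1/\theta)$;
- those of $B_k$ in $[\theta,N+\theta]$ are the images of the simple critical points $0,1,\dots,N$.

**Lemma 2.3.** *The maps $\phi_k$ converge on $\overline{\mathbb H}$ to a map $\hat\phi$ with $\hat\phi(\theta^2\zeta)=\Lambda\hat\phi(\zeta)$. It extends to a $K$-quasiconformal homeomorphism of $\mathbb C$, where $K=K_0^2$.*

*Proof.* By Theorem 2.2(a), $\phi_{k+1}(x)/\phi_k(x)\to1$ geometrically for real $x\ne0$. So the uniformly quasiconformal maps $\phi_k$ form a normal family. All limits agree on $\mathbb R$, hence on $\mathbb H$.

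Take $\delta$ small. If the orbit of a point of $\mathcal K_\delta$ near $1$ enters $\Delta_P$, it does so near $\partial\Delta_P$. Thus $\phi^{-1}$ has dilatation at most $K_0^2$ at such points. By Theorem 2.2(b), the exceptional sets for $\phi_k^{-1}$ have locally vanishing area, so the bound passes to the limit. ∎

Put $H=\hat\phi(\mathbb H)$, $L=\partial H$, $\Omega=\mathbb C\setminus\overline H$, and $\mathbb C_J=\mathbb C\setminus\hat\phi(\mathbb R\setminus J)$.

**Lemma 2.4.** *The maps $A_k,B_k$ converge near $\overline H$ to analytic maps $A,B$. There is a univalent branch $g$ of $A^{-1}$ on $\mathbb C_J$ with $g\hat\phi(\zeta)=\hat\phi(\zeta+1)$ on $\mathbb H\cup J$. It maps $\Omega$ into $\Omega\setminus(-H)$ and has an attracting fixed point $\gamma\in\Omega$.*

We always take $A$ and $B$ on the largest domains containing $H$ on which the convergence is locally uniform.

*Proof.* Let $x\in\mathbb R$. A small disk of fixed radius about $\phi_k(x-1)$ contains at most one critical value of $A_k$, so its pull-back at $\phi_k(x)$ has degree at most two. By Koebe's theorem, the pull-back of the half-size disk has bounded shape about $\phi_k(x)$. It contains an arc of definite size, hence a disk of definite size about $\phi_k(x)$. Vitali's theorem now applies. The same holds for $B_k$.

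The inverse branches of $A_k$ preserving the Siegel disk are eventually univalent on each compact part of $\mathbb C_J$. They converge on $H$, and so converge to a univalent $g$. Since $P(2-z)=P(z)$, the set $g(\Omega)$ avoids both $H$ and $-H$.

Suppose $g$ has no fixed point in $\Omega$. By the Denjoy–Wolff theorem its orbits tend to a point of $L\cup\{\infty\}$. A point of $L$ would be fixed by $A$, which is impossible. To exclude $\infty$, uniformize $\Omega$ by $\mathbb H$ so that $\Lambda$ becomes $u\mapsto\rho u$, with $0<\rho<1$. By the Julia–Wolff theorem, $\rho^jg(\rho^{-j}u)\to cu$ with $c\ge1$. Then $g(\Omega)$ meets the $\Lambda$-invariant open set $-H$, a contradiction. The fixed point attracts because $g$ is not onto. ∎

**Cylinder renormalization.** A *fundamental crescent* of period $q$ for $h$ is a closed Jordan domain $\mathcal C$ bounded by arcs $l$ and $g(l)$ from $0$ to a fixed point $a$ of $h^q$. Here $g$ is a univalent branch of $h^{-q}$ on $\mathcal C$, and $(\mathcal C\setminus\{0,a\})/g$ must be conformally $\mathbb C^*$.

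In all our crescents $a$ is repelling and $1$ is an interior point. Let $\Phi$ uniformize the quotient, with $\Phi(0)=0$ and $\Phi(1)=1$. The *cylinder renormalization* of $h$ is the first return map of $\mathcal C$ in the coordinate $\Phi$, continued analytically from a neighborhood of $0$.

**Lemma 2.5.** *Let $h$ lie in the slice, and let $\mathcal C$ be a sector near $0$ in the linearizing coordinate. Every $\tilde h$ near $h$ has a crescent close to $\mathcal C$, whose uniformizer depends analytically on $\tilde h$. If $\tilde h$ lies in the slice, all its crescents sufficiently close to $\mathcal C$ have the same uniformizer.*

*Proof.* Near $a$, conjugate $g$ to $\tilde g$ by the map $z|z|^s$ between their Koenigs coordinates; $s$ is small and analytic in $\tilde h$. Interpolate between this conjugacy and the identity with a fixed cutoff, obtaining $\psi_0$. Set
$$\psi_1=(1-\chi)\psi_0+\chi\,\tilde g\circ\psi_0\circ g^{-1},$$
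where $\chi=0$ near $l$, $\chi=1$ near $g(l)$, and $|\nabla\chi|=O(1/|z|)$ at $0$. Near $a$ the two interpolated maps coincide.

Then $\psi_1$ is a quasiconformal embedding of $\mathcal C$, close to the identity, which conjugates the gluings. Both $\psi_1$ and its Beltrami coefficient are analytic in $\tilde h$. The Ahlfors–Bers theorem [AB] gives the first claim.

In the slice, $\tilde g$ is linearizable on disks of definite size about both tips. Outside these disks, two close crescents are fundamental domains for $\tilde g$ in one neighborhood of $\mathcal C$. Inside each disk, $\tilde g$ is a translation in the logarithm of the linearizing coordinate, and both crescents give the same end of its quotient cylinder. So the two quotients are the same Riemann surface. ∎

## 3. Proof of the main theorem

**The fixed point and the operator.** We first build a crescent in the scaling limit, with one tip at infinity.

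**Proposition 3.1.** *There is a closed region $\mathcal C$, bounded by an arc $l$ from $\infty$ to $\gamma$ and by $g(l)$, such that $(\mathcal C\setminus\{\gamma\})/g\simeq\mathbb C^*$, the set $\mathcal C\cap\overline\Omega$ is compact, and*
$$\mathcal C\cap\overline H=\hat\phi(\{|\operatorname{Re}\zeta|\le\tfrac12,\ \operatorname{Im}\zeta\ge0\}).$$

*Proof.* Choose a thin rectangle $Q\subset\Omega$ based on $\hat\phi([-\frac12,\frac12])$, whose two sides are glued by $g$. The curve $-\hat\phi(i\mathbb R_+)$ divides $\Omega$ in two. The domain $g(\Omega)$ misses this curve and accumulates on $\hat\phi(1)$. So it stays away from $\hat\phi([-\frac32,-\frac12])$, and hence from $A(Q)$. Therefore $Q\cap g^2(\Omega)=\emptyset$, and only the glued points of $Q$ share an orbit.

Let $\kappa$ be the Koenigs coordinate of $g$, with multiplier $\mu$; it is univalent on $\Omega$. We have shown that $Q/g$ embeds in the torus $\mathbb C^*/\mu$. On a lift of $Q$ to the plane of $\log\kappa$, the gluing is the translation by some value $\omega$ of $\log\mu$.

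Choose smooth coordinates $(s,t)$ on this plane in which the translations by $\omega$ and $\pm2\pi i$ are $(1,0)$ and $(0,1)$. Arrange that the half of $Q$ remote from $L$ lifts to $[0,1]\times[0,\epsilon]$, with $t$ increasing away from $L$. The lift of $\Omega\setminus\{\gamma\}$ contains $[0,\infty)\times[0,\epsilon]$ and a half-plane $s>s_0$. For a large integer $n$ it therefore contains the strip
$$\{t\ge0,\ nt\le s\le nt+1\}.$$
This strip projects injectively to $\Omega$ and does not overlap the other half of $Q$.

Let $\mathcal C$ consist of the projected strip, its tip $\gamma$, the other half of $Q$, and the prescribed part of $\overline H$. Its quotient is $\mathbb H/\mathbb Z$ glued to one half of the cylinder $\mathbb C/\omega\mathbb Z$. ∎

Let $\Phi$ uniformize this quotient, sending the end in $H$ to $0$ and the critical point $0$ to $1$. Let $\Psi$ be a branch of $\Phi^{-1}\circ e$, continued by $\Psi(\zeta+1)=g\Psi(\zeta)$ and $\Psi(\zeta-1)=A\Psi(\zeta)$. Define
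$$\hat f(e(\zeta))=e\big(\Psi^{-1}\circ B\circ\Psi(\zeta)\big),\tag{3.1}$$
with $\Psi$ inverted on a domain where it is univalent. This is consistent because $A$ and $B$ commute.

Since $[-\frac12,\frac12+\theta]\subset J$, the formula is valid near $\overline\Delta=\Phi(\mathcal C\cap\overline H)\cup\{0\}$. On $\overline\Delta$ the map $\hat f$ is conjugate to the rotation by $\theta$. The curve $\partial\Delta$ is locally a conformal image of $L$, and it contains the critical point $1$. This proves (I).

Fix Jordan domains $U'\Supset U\supset\overline\Delta$ with (3.1) valid near $\overline{U'}$. Any such choice works below. For large $N$ we make a specific one in Proposition 3.7.

Now transport $\mathcal C$ to the plane of $P$. Use $\phi_k\circ\hat\phi^{-1}$ above height $1$ in $H$, and the interpolation of Lemma 2.5 on the remaining compact part. These maps tend to the identity locally uniformly, and their dilatations tend to $1$. For $k\ge k_0$ we obtain crescents $\mathcal C_k$ of $P$, of period $q_{2k-1}$, whose rescaled uniformizers $\Phi_k$ tend to $\Phi$.

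Near $\overline{\Delta_P}$, the first return map of $\mathcal C_k$ is $B_k$ or $A_kB_k$. The corresponding renormalizations $f_k$ are thus given by (3.1) with the index $k$. They lie in the slice, and
$$f_k\to\hat f\quad\text{uniformly on }U'.$$
Put also $f_0=P$ and $\Phi_0=\mathrm{id}$.

**Proposition 3.2.** *Let $V$ be a neighborhood of $\overline{\Delta_{f_k}}$. For large $m$, the set $\Phi_k(\mathcal C_{k+m})$ is a crescent of $f_k|_V$ of period $q_{2m-1}$. It renormalizes $f_k|_V$ to $f_{k+m}|_{U'}$. Likewise, for $V\supset\overline\Delta$, the crescent $\Phi(\Lambda^m\mathcal C)$ renormalizes $\hat f|_V$ to $\hat f|_{U'}$.*

*Proof.* Put $n=k+m$. For large $m$, the crescent $\mathcal C_n$ consists of a thin sector of $\Delta_P$ and a small set near $1$, so it lies in $\mathcal C_k$.

Outside the Siegel disk, the formula for $f_n$ uses each of $A_n$, $B_n$ only on a fixed connected compact set $E$ of the rescaled plane. We may assume that $E$ contains a disk $E_0\subset H$. These maps converge near $E$, so their valence there is bounded. Hence so is the valence of every intermediate iterate $P^j$. The distortion theorem for functions of bounded valence gives
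$$\operatorname{diam}P^j(E)\le C\operatorname{diam}P^j(E_0),$$
with $C$ independent of $j$ and $n$.

The set $P^j(E_0)$ is the $\phi$-image of a set of size $O(\theta^{2n})$. So the orbit of $E$ stays near $\overline{\Delta_P}$. At its visits to $\mathcal C_k$ it is small on the scale $|\Lambda|^k$, uniformly in $k$, as $m\to\infty$. Thus $\Phi_k$ maps these visits into $V$, where successive returns are given by $f_k$.

It follows that $\Phi_k$ turns the formula for $f_n$ into the formula for the renormalization of $f_k|_V$. Letting $k\to\infty$ gives the last claim. ∎

By Lemma 2.5, these formulas persist under perturbation. We obtain analytic operators $\mathcal R_{k,n}$ from a neighborhood of $f_k$ in $\mathbf C_V$ to $\mathbf C_{U'}$, sending $f_k$ to $f_n$. For each $V$ they are defined once $n$ is large. The uniqueness in Lemma 2.5 shows that, in the slice and near $f_k$:

- **(R1)** $\mathcal R_{n,n'}\circ\mathcal R_{k,n}=\mathcal R_{k,n'}$;
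- **(R2)** $\mathcal R_{k,n}h$ is unchanged when $h$ is conjugated by a conformal map close to the identity and fixing $0$ and $1$.

Fix a large $m$, and let $\mathcal R_{\rm cyl}$ be the operator obtained in the same way at $\hat f$, with $V=U$. It fixes $\hat f$, which is (II). It is compact because $U\Subset U'$, and so is its differential $\mathcal L$ at $\hat f$. For large $k$ it agrees with $\mathcal R_{k,k+m}$ in the slice near $f_k$.

**The expanding direction.** Write $p/q$ and $p'/q'$ for the convergents of index $2m-1$ and $2m$. Let $h'(0)=e(\alpha)$. In the logarithmic coordinate at $0$, the gluing of the crescent is asymptotic to the translation by $p-q\alpha$. The iterate $h^{q'}$ is asymptotic to the translation by $q'\alpha-p'$. Hence
$$(\mathcal R_{\rm cyl}h)'(0)=e\Big(\frac{q'\alpha-p'}{p-q\alpha}\Big).$$
The fraction fixes $\alpha=\theta$, with derivative $\theta^{-4m}>1$. So the slice is invariant, and $\mathcal L$ acts on the line $\mathbf C_U/\mathbf T_U$ as multiplication by $\theta^{-4m}$. Since $\mathcal L$ is compact, this number is an eigenvalue, and (IV) follows.

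**The stable direction.**

**Proposition 3.3.** *The spectral radius of $\mathcal L|_{\mathbf T_U}$ is less than one.*

This proves (VI). It also proves (III): for large $k$ the orbit $\mathcal R_{\rm cyl}^jf_k=f_{k+jm}$ tends to $\hat f$ within the slice, and therefore does so geometrically.

We need two lemmas. In them, $D\mathcal R_{k,n}$ denotes the differential at $f_k$.

**Lemma 3.4.** *There is $\rho<1$ such that $\|D\mathcal R_{0,n}w\|_U=O(\rho^n)$ for every polynomial $w$ with $w(0)=w'(0)=w'(1)=0$.*

*Proof.* Cut $w$ off in a distant annulus which every orbit visits at most once. For small $t$, the map $P+tw$ is then quasiregular of degree two. It has an invariant Beltrami coefficient of size $O(|t|)$, which vanishes on the non-escaping set.

Its straightening is a quadratic polynomial with multiplier $e(\theta)$, that is, $P$. So $P$ is conjugate to $P+tw$ by a quasiconformal map $\psi_t$ fixing $0$ and $1$. The Beltrami coefficient $\mu_t$ of $\psi_t$ is $O(|t|)$ and vanishes almost everywhere on the filled Julia set of $P$.

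For $t$ small depending on $n$, Lemma 2.5 lets us renormalize with the crescent $\psi_t(\mathcal C_n)$. Thus
$$\mathcal R_{0,n}(P+tw)=\chi_t\circ f_n\circ\chi_t^{-1},$$
where $\chi_t$ fixes $0,1,\infty$ and has Beltrami coefficient $\nu_t=(\Phi_n)_*(\mu_t|_{\mathcal C_n})$.

In the rescaled plane, $\mathcal C_n\setminus\mathcal K_1$ has exponentially small area, by Theorem 2.2(b). On this set the spherical derivative of $\Phi_n$ is $O(|z-\gamma_n|^{s-1})$, where $\gamma_n$ is the repelling tip and $s>0$ is independent of $n$. Indeed, near the tip $\log\Phi_n$ is, up to bounded error, an affine function of the logarithmic Koenigs coordinate, in which the crescent is within bounded distance of a straight strip.

So the support of $\nu_t$ has exponentially small spherical area, at a rate independent of $w$. By the $L^p$ theory of the Beltrami equation [AB], on compact sets
$$|\chi_t-\mathrm{id}|\le C\|\nu_t\|_{L^4}\le C_w|t|\rho^n .$$
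The $f_n$ are uniformly bounded on $U'$, and the lemma follows. ∎

**Lemma 3.5.** *Let $k\geq k_0$ and $v\in\mathbf T_U$. There is $w$, analytic near $\overline{\Delta_P}$, with $w(0)=w'(0)=w'(1)=0$, such that*
$$D\mathcal R_{0,n}w=D\mathcal R_{k,n}v\quad\text{for all large }n.$$

*Proof.* For a vector field $\alpha$ write $\delta_h\alpha=\alpha\circ h-h'\alpha$ and $\pi^*\alpha=(\alpha\circ\pi)/\pi'$. In the linearizing coordinate, $\delta_h$ multiplies $z^j$ by $e(j\theta)-e(\theta)$. Put $h=f_k$. As $\theta$ is Diophantine, $v=\delta_h\eta$ for some $\eta$ analytic in $\Delta_h$. We will copy the boundary singularities of $\eta$ to $\partial\Delta_P$.

*Step 1: construction of $w$.* For $y\in\partial\Delta_P$, let $j\ge0$ be the time of first entry of $y$ into $\mathcal C_k$, and put $\pi_y=\Phi_k\circ P^j$. The critical point lies in $\mathcal C_k$, so $\pi_y$ is conformal near $y$. It carries $\Delta_P$ to $\Delta_h$.

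In the logarithmic linearizing coordinates, each $\pi_y$ has the form $\zeta\mapsto\theta^{-2k}\zeta+c$ with $c\in\mathbb Z+\mathbb Z\theta$. So near a common boundary point, two such charts differ by an iterate $h^i$, $i\ge0$, which is not critical there. Now $\delta_{h^i}\eta$ is analytic near $\overline{\Delta_h}$. Hence the differences $\pi_y^*\eta-\pi_{y'}^*\eta$ extend analytically across $\partial\Delta_P$.

The first Cousin problem is solvable on neighborhoods of $\overline{\Delta_P}$. It yields $\alpha$, analytic in $\Delta_P$, such that $\alpha-\pi_y^*\eta$ extends analytically to a neighborhood of $y$, for every $y$.

Set $w=\delta_P\alpha$. We have $\pi_{P(y)}\circ P=h^i\circ\pi_y$ with $i\ge0$. So near $y$, up to an analytic term,
$$w=\frac{(\delta_{h^i}\eta)\circ\pi_y}{\pi'_{P(y)}\circ P}.$$
Thus $w$ is analytic near $\overline{\Delta_P}$, including at the critical point. Adding a constant to $\alpha$, we get $\alpha(0)=0$, and so $w(0)=w'(0)=0$. Adding a multiple of $z$, we get $w'(1)=0$.

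*Step 2: renormalization preserves the singularities.* Let $n$ be large. Let $\dot\Phi_n$ be the derivative at $t=0$ of the uniformizer for $P+tw$. Differentiate the invariance of the uniformizer under the gluing. We find that
$$\Phi_n^*\beta=\alpha+\dot\Phi_n/\Phi_n'$$
defines a single-valued analytic field $\beta$ on $\Delta_{f_n}\setminus\{0\}$. Differentiating the definition of the return map gives $\delta_{f_n}\beta=D\mathcal R_{0,n}w$.

The same computation for $h+tv$ gives $\tilde\beta$ with $\delta_{f_n}\tilde\beta=D\mathcal R_{k,n}v$. Put $\xi=\beta-\tilde\beta$. The derivatives of the uniformizers are analytic across the Siegel boundary, and so is $\alpha-\Phi_k^*\eta$. Therefore $\xi$ extends analytically across $\partial\Delta_{f_n}$, and
$$D\mathcal R_{0,n}w-D\mathcal R_{k,n}v=\delta_{f_n}\xi .$$

*Step 3: the difference disappears.* The left side is $O(z^2)$ at $0$. Comparing Laurent series in the linearizing coordinate shows that $\xi$ is analytic at $0$ and $\xi(0)=0$. The left side also has zero derivative at $1$, which forces $\xi(1)=0$.

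So $\delta_{f_n}\xi$ is tangent to the family of conjugates of $f_n$ by $\mathrm{id}+t\xi$. By (R2), it is annihilated by $D\mathcal R_{n,n'}$ for all large $n'$. Now apply (R1). ∎

*Proof of Proposition 3.3.* Suppose the spectral radius is at least one. Choose $\sigma\in(\rho^m,1)$ so that the circle $|z|=\sigma$ misses the spectrum. Split $\mathbf T_U=E^+\oplus E^-$ along this circle, and take an adapted norm. Then $E^+\ne0$.

The differentials of $\mathcal R_{\rm cyl}$ at $f_n$ converge in norm to $\mathcal L$. So for $n\ge k$, with $k$ large, they preserve the open cone $\{\|v^+\|>\|v^-\|\}$. On this cone they multiply $\|v^+\|$ by at least $\sigma$.

Take $v$ in the cone, and let $w$ be given by Lemma 3.5. Then $D\mathcal R_{0,n}w$ lies in the cone for some large $n\equiv k\pmod m$. By Runge's theorem, the same is true with $w$ replaced by a polynomial $\tilde w$ satisfying the same three linear conditions. Hence
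$$\|D\mathcal R_{0,n+jm}\tilde w\|\ge c\,\sigma^j\quad\text{for all }j,$$
with $c>0$. This contradicts Lemma 3.4. ∎

**The size of the domains.** From now on $N$ is large and all constants are absolute. Put
$$W=N^{1/6},\qquad R=W^{1/2},\qquad r=W^{1/4}.$$
Since $K=O(\log^4N)$, every positive power of $N$ dominates $K$.

The crescent has about $N$ translates along $J$. We show that near one of them, $\Psi$ is univalent on a large disk.

**Lemma 3.6.** *There is an integer $x\in[N/4,3N/4]$ with the following property. Translate $\zeta$ so that $\Psi(0)=\hat\phi(x+\theta)$. Then $\Psi$ is univalent on $\mathcal D=\{|\zeta|<r^{1/3}/2\}$, and there it is within $o(1)$ of an affine map, in the units of $\zeta$. Moreover,*
$$\Psi^{-1}\hat\phi(\zeta)=\zeta-x+O(K)\quad\text{on }\overline{\mathbb H},\tag{3.2}$$
*and $\Psi(\mathcal D)\cap L\subset\hat\phi([x-R,x+R])$.*

*Proof. Step 1: $g$ is almost a translation.* Take a cutoff function equal to $1$ on $D_{N/4}(N/2)$ and supported in $D_{N/2}(N/2)$, and transport it by $\hat\phi$. Its Dirichlet integral is $O(K)$. The hyperbolic plane satisfies $\int u^2\,dA\le4\int|\nabla u|^2$. Hence $\hat\phi(D_{N/4}(N/2))$ has hyperbolic area $O(K)$ in $\mathbb C_J$.

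The disk $D_{N/4}(N/2)$ contains at least $cN/W$ disjoint disks $D_{2W}(x)$ with integer centers. One of them has an image of hyperbolic area $O(KW/N)$. By the length–area inequality, $\hat\phi(D_W(x))$ then has hyperbolic diameter $O(K\sqrt{W/N})\le W^{-2}$.

Let $d$ be its Euclidean diameter. Then $g$ is univalent on a disk of radius $cW^2d$ about $\hat\phi(x)$. So $g'$ is constant up to a factor $1+O(1/W)$ on the concentric disk of radius $2Wd$. At the point $\hat\phi(\zeta)$ with $\zeta=x+iW/2$, Koebe's theorem gives
$$g'=\hat\phi'(\zeta+1)/\hat\phi'(\zeta)=1+O(1/W).$$
Let $u$ be the affine coordinate equal to $0$ at $\hat\phi(x+\theta)$ and to $1$ at $\hat\phi(x+\theta+1)$. We conclude that
$$g(u)=u+1+O(1/R)\quad\text{on }\{|u|\le2R\}\subset\mathbb C_J .$$

*Step 2: the position of $L$.* Let $E,F$ be continua with $\operatorname{dist}(E,F)\ge\frac12\operatorname{diam}E$. The curves joining $\hat\phi(E)$ to $\hat\phi(F)$ have extremal width $O(K)$. So these two sets can both cross at most $O(K)$ disjoint round annuli of ratio two. We use this twice.

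First take $E=[x,x+1]\times[0,1]$ and $F=E+2$. Each point of $\hat\phi(E)$ with $|u|\le R$ is within distance $3$ of $\hat\phi(F)$. Annuli with radii $4$ and $8$, centered at well-spaced points of $\hat\phi(E)$, show that
$$|u|=O(K)\quad\text{on }\hat\phi(E).\tag{3.3}$$

Next suppose that $y\in\mathbb R$ satisfies $|u(\hat\phi(y))|\le r$ and $|y-x|>R$. Take $E=x+\theta+[0,R/2]$ and $F=y+[0,R/2]$. By Step 1, both images pass within $O(r)$ of every integer in $[0,R/2]$. This gives $cR/r\gg K$ annuli, a contradiction. Thus $L\cap\{|u|\le r\}\subset\hat\phi([x-R,x+R])$.

*Step 3: univalence.* Glue by $g$ the sides of the region between the segment $[-ir/2,ir/2]$ and its image. By Step 2, $L$ projects to a single essential Jordan curve in the resulting annulus, with $H$ on one side and $\Omega$ on the other.

On fundamental domains for these two sides and their adjacent translates, $\hat\phi^{-1}$ and $\log\kappa$ are univalent. They conjugate $g$ to the translations by $1$ and by $\omega$. By the universal chord theorem, a domain disjoint from its translate by $\omega$ is disjoint from its translates by all nonzero multiples of $\omega$. So the two sides embed in $\mathbb H/\mathbb Z$ and $\mathbb C/\omega\mathbb Z$, extending the collars of Proposition 3.1. The annulus therefore embeds in $\mathcal C/g$.

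It follows that $\Psi^{-1}$ is univalent on $|u|<r/4$. It fixes $0$ and $1$, so by Koebe's theorem it equals $u+o(1)$ on $|u|\le r^{1/3}$. Finally, $\Psi^{-1}\hat\phi$ is univalent on $\mathbb H$ and commutes with the unit translation. Thus (3.2) follows from (3.3) and Koebe's theorem. ∎

**Proposition 3.7.** *There is an absolute $\epsilon>0$ such that, for large $N$, formula (3.1) is valid near the closure of a Jordan domain containing $\overline\Delta\cup\overline{D_\epsilon(0)}$.*

*Proof.* We work in the coordinate $\zeta$ of Lemma 3.6. In it, $g$ is the unit translation and $H$ contains a half-plane $\operatorname{Im}\zeta>CK$. The critical values of $B_k$ in $\mathcal D$ converge to the integers. So the branch $G$ of $B^{-1}$ which preserves $H$ continues univalently from that half-plane to $\mathcal D\cap\mathbb H$.

As long as its values stay in $\mathcal D$, the map $G$ commutes with $g$. Koebe's theorem then gives
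$$|G'(\zeta)|\le C|G(\zeta+1)-G(\zeta)|=C\qquad(\operatorname{Im}\zeta\ge\tfrac14).$$
Descend from height $O(K)$ along a vertical strip of bounded width. The values of $G$ remain $O(K)$, so they do stay in $\mathcal D$.

Hence $G$ extends to $\operatorname{Im}\zeta\ge\frac14$ with a bounded periodic derivative, and $G(\zeta)-\zeta\to-\theta$ at $+i\infty$. The Schwarz lemma gives
$$G(\zeta)=\zeta-\theta+O(e^{-2\pi\operatorname{Im}\zeta}).$$
Inverting $G$, we see that (3.1) is valid on a half-plane $\operatorname{Im}\zeta\ge C_1$.

It remains to locate the critical point $c=\Psi^{-1}\hat\phi(x)$. By (3.2), the internal ray $\hat\phi(x+\theta+i\mathbb R_+)$ stays within $O(K)$ of the imaginary axis. It projects to a simple arc in $\mathbb C/\mathbb Z$ from the upper end to $0$. In a sphere with three marked points, all simple arcs joining two given ones are isotopic. So this ray is homotopic to the vertical ray in the complement of $\mathbb Z$, up to turning about its endpoint. It follows that $G(it)\to c$ as $t\to0$.

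The pull-back of $D_{1/2}(0)$ containing $c$ is the image of a univalent function of $\sqrt\zeta$. Koebe's theorem gives $|c-G(i/4)|\le C|G'(i/4)|$, so $c=O(1)$. The coordinate with the critical point at $1$ is $z=e(\zeta-c)$. In it, (3.1) is therefore valid on $\overline{D_\epsilon(0)}$ for an absolute $\epsilon$.

Finally, consider a bounded complementary component of $\overline\Delta\cup\overline{D_\epsilon(0)}$. By (3.2), it has a lift on which $\zeta=O(K)$. On the boundary of this lift, $B$ is defined and takes values $O(K)$. The maximum principle for the polynomials $B_k$ shows that the same holds inside. So (3.1) is valid near the full compact set obtained by filling in these components. Take a thin Jordan neighborhood of that set. ∎

For large $N$, let $U(N)$ be this Jordan domain. This gives (V) and completes the proof of Theorem 1.1.
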